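\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\II}{I\!I}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\operatorname{ind}}
\newcommand{\ACS}{\operatorname{ACS}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\scal}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Robust index bounds by integration by parts]{Robust index bounds for minimal hypersurfaces by integration by parts}
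\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodski, Mendes and Radeschi proved that the Ambrozio-Carlotto-Sharp lower bound on the index of a minimal hypersurface in terms of its first Betti number survives small deformations of the ambient metric. Their proof rests on the Nash-G\"unther perturbation theorem for isometric immersions. We give a proof that uses explicit test functions and integration by parts instead. It needs only $C^2$-closeness of the metrics, and yields a better constant.
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed, immersed, minimal hypersurface $\Sigma$ in a compact Riemannian manifold $(M,g)$. Its index $\Ind(\Sigma)$ counts the negative eigenvalues of the second variation of area. In positive curvature, this number is expected to control the first real Betti number $b_1(\Sigma)$ (see \cite{ACS}):

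\begin{conjecture}[Marques-Neves-Schoen]
If $\dim M\geq 3$ and $\Ric>0$, then $\Ind(\Sigma)\geq C\,b_1(\Sigma)$ for every closed, embedded, orientable, minimal hypersurface $\Sigma$, with $C>0$ depending only on $(M,g)$.
\end{conjecture}

Ros \cite{Ros} and Savo \cite{Savo} obtained index bounds in flat $3$-tori and in round spheres by building test functions out of harmonic one-forms. Ambrozio, Carlotto and Sharp \cite{ACS} extended this method to any $(M,g)$ with an isometric immersion into $\R^d$ whose \emph{$\ACS$ quantity} (Definition \ref{D:ACS}) is negative. By other means, Caniato \cite{Caniato} has recently proved the conjecture for two-sided surfaces in three-manifolds. The subject of this article is the main theorem of Gorodski, Mendes and Radeschi \cite[Theorem A]{GMR}, by which a linear bound persists for all nearby metrics. We prove it in the following stronger form.

\begin{maintheorem}
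\label{MT:robust}
Let $(M,g)$ be compact, and let $u_0:(M,g)\to\R^d$ be a smooth isometric immersion that takes values in a sphere and has $\ACS<0$. There is $\epsilon>0$ such that, whenever $g'$ is a smooth metric with $\|g'-g\|_{C^2}<\epsilon$, all closed, immersed, minimal hypersurfaces $\Sigma$ of $(M,g')$ satisfy
\[ \Ind(\Sigma)\geq \frac{2}{d(d^2+6d-3)}\,b_1(\Sigma)\geq\frac{8}{d(d+3)(d^2+3d-2)}\,b_1(\Sigma). \]
\end{maintheorem}

The statement in \cite{GMR} has the second constant, and asks for closeness in a H\"older norm $C^{2,\lambda}$. Our proof also shows that the sphere hypothesis can be dropped at the cost of replacing $d$ with $d+1$, see Remark \ref{R:sphere}.

The argument in \cite{GMR} makes $u_0$ free by means of a Veronese map, deforms it into an isometric immersion of $g'$, and applies \cite{ACS}. The deformation is the hard step of the Nash Embedding Theorem. Even in G\"unther's version \cite{Guenther} (see \cite{Petrunin} for a recent account), it takes Schauder estimates, a fixed point argument and a proof of regularity.

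Here no equation is solved. We embed only the tangent bundle of $(M,g')$, by an algebraic formula. The idea of using bundle maps in place of immersions is due to Mendes and Radeschi \cite{MR}, whose \emph{virtual immersions} must induce the Levi-Civita connection. Our map need not induce it, and the resulting error involves the second fundamental form of $\Sigma$, on which there is no bound. The new observation is that, up to negligible terms, this error is a value of the index form itself, so it can be absorbed by completing a square. The only analytic results we use are the Hodge theorem and the spectral theorem on $\Sigma$. In particular, the theorem of \cite{ACS} is not assumed.

For completeness we also give short verifications of the examples to which Theorem \ref{MT:robust} is applied in \cite{GMR}.

\begin{maintheorem}[\cite{GMR}]
\label{MT:isoparametric}
Suppose the minimal isoparametric hypersurface $M$ of the unit sphere has four principal curvatures, with multiplicities $m_1\leq m_2$. Then $\ACS<0$ holds:
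\begin{enumerate}[a)]
\item for $M$, when $m_1\geq5$, and when $m_1=4$ and $m_2$ is sufficiently large;
\item for the focal manifold $M_+$ of codimension $m_1+1$ in the sphere, when $4m_2>3m_1+10$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[\cite{GMR}]
\label{MT:symmetric}
All quaternionic Grassmannians, all groups $\Sp(k)$, and the groups $\SU(k)$ with $k\leq17$ embed in Euclidean space with $\ACS<0$.
\end{maintheorem}

Section \ref{S:indexbounds} fixes notation and proves three standard lemmas, and Section \ref{S:robust} completes the proof of Theorem \ref{MT:robust}. Sections \ref{S:isoparametric} and \ref{S:symmetric}, which are independent of that proof, treat Theorems \ref{MT:isoparametric} and \ref{MT:symmetric}.

\section{Index bounds}
\label{S:indexbounds}

Let $n=\dim M$. Given a unit tangent vector $N$, sums over $i$ refer to an orthonormal basis $e_1,\ldots,e_{n-1}$ of $N^\perp$. For orthonormal $Y,Z$, our conventions are that $|Y\wedge Z|=1$ and that $R(Y,Z,Y,Z)$ is the sectional curvature.

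\begin{definition}[\cite{ACS,GMR}]
\label{D:ACS}
For an isometric immersion $M\to\R^d$ with second fundamental form $\II$, and orthonormal $X,N\in T_pM$, set
\[ \ACS(X,N)=\sum_i\Big(|\II(e_i,X)|^2+|\II(e_i,N)|^2-R(e_i,X,e_i,X)\Big)-\Ric(N,N). \]
\end{definition}

Let $\Sigma\to M$ be a closed minimal hypersurface with local unit normal $N$. Write $\nabla$ and $\nabla^\Sigma$ for the connections and gradients of $M$ and $\Sigma$, and put $\nabla_i=\nabla_{e_i}$ and $Ae_i=\nabla_iN$. The index form is
\[ Q(f,h)=\int_\Sigma \scal{\nabla^\Sigma f,\nabla^\Sigma h}-Vfh=-\int_\Sigma f(\Delta^\Sigma+V)h, \]
where $V=|A|^2+\Ric(N,N)$. A \emph{test function} $f$ stands for the normal field $fN$, so it changes sign with $N$. All our integrands are even in $N$, and therefore one-sided hypersurfaces need no separate treatment. We write $Q(f)=Q(f,f)$. For vector-valued $f$, this means the sum over the components in an orthonormal basis.

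A vector field $X$ on $\Sigma$ is \emph{harmonic} if its dual one-form is closed and co-closed. The first lemma is the dimension count of \cite{Ros,Savo,ACS}.

\begin{lemma}
\label{L:count}
There is a linear space $\PP$ of test functions on which $Q\geq0$, with the following property. If the test functions $f_1,\ldots,f_\ell$ depend linearly on a harmonic field $X$, and $b_1(\Sigma)>\ell\Ind(\Sigma)$, then $f_1,\ldots,f_\ell\in\PP$ for some $X\neq0$.
\end{lemma}
\begin{proof}
Let $\PP$ be the $L^2$-orthogonal complement of the negative eigenspaces of $Q$. We are imposing $\ell\Ind(\Sigma)$ linear conditions on a space that has dimension $b_1(\Sigma)$, by the Hodge theorem.
\end{proof}

The second is known as the IMS localization formula, see \cite[Chapter 3]{CFKS}.

\begin{lemma}
\label{L:IMS}
If $\varphi:\Sigma\to\R^k$ is smooth and has constant length, then every test function $f$ satisfies $Q(f\varphi)=|\varphi|^2Q(f)+\int_\Sigma f^2|d\varphi|^2$.
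\end{lemma}
\begin{proof}
Since $\scal{\varphi,d\varphi}=0$, we have $|d(f\varphi)|^2=|\varphi|^2|df|^2+f^2|d\varphi|^2$.
\end{proof}

The third contains the intrinsic part of \cite[Proposition 2]{ACS}.

\begin{lemma}
\label{L:Bochner}
If $X$ is harmonic, then $s=X\wedge N$ satisfies $\sum_i e_i\wedge\nabla_is=0$ and
\[ \int_\Sigma\Big(\sum_i|\nabla_is|^2-V|X|^2\Big)=-\int_\Sigma\Big(\sum_iR(e_i,X,e_i,X)+\Ric(N,N)|X|^2\Big). \]
\end{lemma}
\begin{proof}
We have $\nabla_is=\nabla^\Sigma_iX\wedge N+X\wedge Ae_i$. The first claim follows because $\nabla^\Sigma X$ and $A$ are symmetric. The two summands are orthogonal, so
\[ \sum_i|\nabla_is|^2=|\nabla^\Sigma X|^2+|A|^2|X|^2-|AX|^2. \]
Now use Bochner's formula $\int_\Sigma|\nabla^\Sigma X|^2=-\int_\Sigma\Ric^\Sigma(X,X)$ and the Gauss equation $\Ric^\Sigma(X,X)=\sum_iR(e_i,X,e_i,X)-|AX|^2$.
\end{proof}

\section{Robust index bound}
\label{S:robust}

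In this section we prove Theorem \ref{MT:robust}. We may assume $n\geq2$, since otherwise $b_1(\Sigma)=0$; thus $d\geq3$. Center the sphere at the origin, put $u=\sqrt2\,u_0$, and let $r$ be the constant $|u|$. For $g'$ near $g$, define a $g$-symmetric endomorphism $G$ of $TM$, close to $\frac12\operatorname{Id}$, by
\begin{equation}
\label{E:G}
\scal{du(GY),du(Z)}=g'(Y,Z).
\end{equation}
Our substitute for an isometric immersion of $g'$ is
\[ \Omega=\big(du\circ G,\ du\circ\sqrt{G-G^2}\,\big):TM\to\R^{2d}. \]
Since $G^2+(G-G^2)=G$, it satisfies $|\Omega Y|^2=g'(Y,Y)$.

From now on, inner products, adjoints, gradients, connections and curvatures on $M$ are those of $g'$. As $\Omega^*\Omega=\operatorname{Id}$, the endomorphisms
\[ \theta_Y=\Omega^*\circ\nabla_Y\Omega,\qquad Y\in TM, \]
are skew-symmetric. When $g'=g$ we have $\Omega=(du_0,du_0)/\sqrt2$ and $\nabla\Omega=(\II,\II)/\sqrt2$, hence $\theta=0$. Since $\theta$ is a smooth function of the $1$-jet of $g'$, it follows that $\theta\to0$ in $C^1$ as $g'\to g$ in $C^2$.

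We split $\theta=\sigma+\tau$, as one does to recover a metric connection from its torsion:
\begin{align*}
\scal{\sigma_YZ,W}&=\scal{\theta_ZW+\theta_WZ,Y},\\
\scal{\tau_YZ,W}&=\scal{\theta_YZ,W}-\scal{\theta_WZ,Y}-\scal{\theta_ZW,Y}.
\end{align*}
The first expression is symmetric in $Z,W$. The second is skew-symmetric in $Y,W$, so it defines a tensor $T:\Lambda^2TM\to TM$ by
\[ \scal{T(Y\wedge W),Z}=\scal{\tau_YZ,W}. \]
Both $\sigma$ and $T$ tend to $0$ in $C^1$.

Let $\Sigma$ be a closed minimal hypersurface of $(M,g')$, let $X$ be a harmonic field on $\Sigma$, and let $s=X\wedge N$. Our test functions are built from
\[ F=\Omega X\wedge\Omega N\in\Lambda^2\R^{2d}\qquad\text{and}\qquad y=du(Ts)\in\R^d, \]
both linear in $X$. The components of $F$ are denoted $F_{ab}=-F_{ba}$, so that $Q(F)=\sum_{a<b\leq 2d}Q(F_{ab})$. We write $\|X\|^2=\int_\Sigma|X|^2$, and $o(1)$ for any quantity that tends to $0$ as $g'\to g$ in $C^2$, \emph{uniformly in $\Sigma$ and $X$}.

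\begin{lemma}
\label{L:error}
There is $\kappa>0$, depending only on $u_0$, such that
\[ Q(F)\leq(-\kappa+o(1))\|X\|^2+2\int_\Sigma\scal{T\nabla_Xs,N}. \]
\end{lemma}
\begin{proof}
Let endomorphisms act on $\Lambda^2TM$ as derivations, and write $\theta_i=\theta_{e_i}$, and likewise for $\sigma$ and $\tau$. The derivative of $F$ along $e_i$ is $(\Lambda^2\Omega)\nabla_is+\beta_i$, where
\[ \beta_i=(\nabla_i\Omega)X\wedge\Omega N+\Omega X\wedge(\nabla_i\Omega)N,\qquad (\Lambda^2\Omega)^*\beta_i=\theta_is. \]
Since $\Omega$ is isometric, Lemma \ref{L:Bochner} gives
\[ Q(F)=\int_\Sigma\Big[\sum_i\big(|\beta_i|^2-R(e_i,X,e_i,X)\big)-\Ric(N,N)|X|^2\Big]+2\int_\Sigma\sum_i\scal{\nabla_is,\theta_is}. \]
The bracket is quadratic in $X$, and is a continuous function of the vectors $X,N$ and the $2$-jet of $g'$. For $g'=g$ and $|X|=1$ it equals $\ACS(X,N)$. By compactness it is at most $(-\kappa+o(1))|X|^2$, where $-\kappa=\max\ACS<0$. In the last integral we treat $\sigma$ and $\tau$ separately.

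Define a vector field $U$ along $\Sigma$ by $\scal{U,Y}=\scal{s,\sigma_Ys}$ for $Y\in TM|_\Sigma$. As $\Sigma$ is minimal and $\sigma_i$ is symmetric, the divergence theorem gives
\[ 0=\int_\Sigma\sum_i\scal{\nabla_iU,e_i}=\int_\Sigma\sum_i\Big(2\scal{\nabla_is,\sigma_is}+\scal{s,(\nabla_i\sigma)_{e_i}s}\Big). \]
Thus $\sigma$ contributes $o(1)\|X\|^2$.

For $\tau$, let $\iota_Z$ be the adjoint of $Z\wedge\cdot\,$. Applying $\iota_X$ and $\iota_N$ to $\sum_ie_i\wedge\nabla_is=0$ gives $\sum_ie_i\wedge\iota_X\nabla_is=\nabla_Xs$ and $\sum_ie_i\wedge\iota_N\nabla_is=0$. Hence
\begin{align*}
\sum_i\scal{\nabla_is,\tau_is}&=\sum_i\Big(\scal{\iota_X\nabla_is,\tau_iN}-\scal{\iota_N\nabla_is,\tau_iX}\Big)\\
&=\sum_i\Big(\scal{T(e_i\wedge\iota_X\nabla_is),N}-\scal{T(e_i\wedge\iota_N\nabla_is),X}\Big)\\
&=\scal{T\nabla_Xs,N}.\qedhere
\end{align*}
\end{proof}

The remaining integral is expressed by the index form. This is where the sphere is used.

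\begin{lemma}
\label{L:cross}
With $u_1,\ldots,u_d$ the components of $u$,
\[ \sum_{a,b\leq d}Q(F_{ab},u_ay_b)=-2\int_\Sigma\scal{T\nabla_Xs,N}+o(1)\|X\|^2. \]
\end{lemma}
\begin{proof}
Put $x=du(GX)$ and $\nu=du(GN)$, so that $F_{ab}=x_a\nu_b-x_b\nu_a$ for $a,b\leq d$. Both $x$ and $\nu$ are orthogonal to $u$, and \eqref{E:G} says that
\begin{equation}
\label{E:expand}
X=\sum_ax_a\nabla u_a,\qquad N=\sum_a\nu_a\nabla u_a.
\end{equation}
Therefore $\sum_{a\leq d}F_{ab}u_a=0$ and $\sum_{a\leq d}F_{ab}\nabla^\Sigma u_a=\nu_bX$. By the product rule,
\[ \sum_{a,b\leq d}F_{ab}(\Delta^\Sigma+V)(u_ay_b)=2\scal{\nu,dy(X)}+\sum_{a,b\leq d}F_{ab}\,y_b\,\Delta^\Sigma u_a. \]
By minimality, $\Delta^\Sigma u_a=\sum_i\nabla^2u_a(e_i,e_i)$ is uniformly bounded, so the last sum is $o(1)|X|^2$. Moreover $dy(X)=du(T\nabla_Xs)+(\nabla_X(du\circ T))s$, so \eqref{E:G} gives $\scal{\nu,dy(X)}=\scal{N,T\nabla_Xs}+o(1)|X|^2$. Integrating finishes the proof.
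\end{proof}

\begin{proof}[Proof of Theorem \ref{MT:robust}]
By \eqref{E:expand},
\[ y=\sum_{a<b\leq d}F_{ab}\,t_{ab},\qquad\text{where}\quad t_{ab}=du\big(T(\nabla u_a\wedge\nabla u_b)\big):M\to\R^d. \]
The sum has $m=\binom d2$ terms, and $t_{ab}\to0$ in $C^1$. Put $c=r\sqrt{2m}$. For $g'$ near $g$, the maps
\[ \varphi_{ab}=\Big(c\,t_{ab},\ \sqrt{1-c^2|t_{ab}|^2}\Big):M\to\R^{d+1} \]
are smooth, have unit length, and satisfy $|d\varphi_{ab}|=o(1)$.

Take as test functions the components of $F$, of $u\otimes y=(u_ay_b)$, and of $F_{ab}\varphi_{ab}$ for $a<b\leq d$. Their number is
\[ \ell=\binom{2d}{2}+d^2+(d+1)\binom d2=\frac{d(d^2+6d-3)}{2}. \]
Suppose $b_1(\Sigma)>\ell\Ind(\Sigma)$. By Lemma \ref{L:count}, they all lie in $\PP$ for some $X\neq0$. Since $Q\geq0$ on $\PP$, the Cauchy-Schwarz inequality holds there, and adding components from $\PP$ cannot decrease $Q$. Together with Lemma \ref{L:IMS}, this gives
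\[ r^2Q(y)\leq r^2m\sum_{a<b\leq d}Q(F_{ab}t_{ab})\leq\frac12\sum_{a<b\leq d}Q(F_{ab}\varphi_{ab})\leq\frac12Q(F)+o(1)\|X\|^2. \]
Lemma \ref{L:IMS} also gives $Q(u\otimes y)=r^2Q(y)+o(1)\|X\|^2$. Using these two facts, and then Lemmas \ref{L:error} and \ref{L:cross}, we obtain
\begin{align*}
0\leq\sum_{a,b\leq d}Q\big(\tfrac12F_{ab}+u_ay_b\big)
&\leq\tfrac12Q(F)+Q(u\otimes y)+\sum_{a,b\leq d}Q(F_{ab},u_ay_b)\\
&\leq Q(F)+\sum_{a,b\leq d}Q(F_{ab},u_ay_b)+o(1)\|X\|^2\\
&\leq(-\kappa+o(1))\|X\|^2.
\end{align*}
This is a contradiction once $\|g'-g\|_{C^2}<\epsilon$, with $\epsilon$ independent of $\Sigma$. Hence $b_1(\Sigma)\leq\ell\Ind(\Sigma)$. The second inequality in the theorem holds because $d\geq3$ and
\[ \frac{d(d+3)(d^2+3d-2)}{8}-\ell=\frac{d(d-3)(d^2+5d-2)}{8}.\qedhere \]
\end{proof}

\begin{remark}
\label{R:sphere}
If the image of $u_0$ does not lie in a sphere, run the same proof with
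\[ u=\big(\sqrt2\,u_0,\ \sqrt{r^2-2|u_0|^2}\,\big):M\to\R^{d+1},\qquad\|g'-g\|_{C^2}\leq r^{-2}, \]
letting $o(1)$ refer to $r\to\infty$. Then $du\to(\sqrt2\,du_0,0)$ smoothly, and the metric $h$ induced by $u$ is $2g'+O(r^{-2})$ in $C^2$. The tensor $\theta$ is a smooth function of the $1$-jets of $h$ and $g'$ which vanishes when $h=2g'$, so it is $O(r^{-2})$ in $C^1$. The radius enters the error terms only through $c\,t_{ab}$, which is $O(r^{-1})$ in $C^1$. Thus Theorem \ref{MT:robust} holds without the sphere hypothesis, with $d+1$ in place of $d$.
\end{remark}

\section{Isoparametric examples}
\label{S:isoparametric}

All the examples are minimal in a sphere, and one formula serves for all of them (compare \cite[Section 5.2]{GMR}).

\begin{lemma}
\label{L:minimal}
If $M^n$ is minimal in a sphere of radius $r$, then
\[ \ACS(X,N)=2n/r^2-2\Ric(X,X)-2\Ric(N,N)+E, \]
where
\[ E=\scal{\II(X,X),\II(N,N)}-|\II(N,N)|^2-2|\II(X,N)|^2\leq\tfrac14|\II(X,X)|^2. \]
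\end{lemma}
\begin{proof}
Extend the sum in Definition \ref{D:ACS} to $e_n=N$, and subtract the added terms. The Gauss equation for $R(N,X,N,X)$ gives
\[ \ACS(X,N)=|\II(X,\cdot)|^2+|\II(N,\cdot)|^2-\Ric(X,X)-\Ric(N,N)+E. \]
The traced Gauss equation reads $|\II(Y,\cdot)|^2=n/r^2-\Ric(Y,Y)$ for unit $Y$. The bound on $E$ is the inequality $\scal{v,w}-|w|^2\leq|v|^2/4$.
\end{proof}

Let $r=1$, and let $S_j$ be the shape operators of an orthonormal frame of the normal bundle in the sphere. Then $\Ric=n-1-\sum_jS_j^2$, so
\begin{equation}
\label{E:shape}
\ACS(X,N)=-2n+4+2\sum_j\big(|S_jX|^2+|S_jN|^2\big)+E.
\end{equation}

We use two results of M\"unzner \cite{Muenzner}. For a suitable unit normal, an isoparametric hypersurface with four principal curvatures has principal curvatures $\cot(\alpha+j\pi/4)$, $j=0,1,2,3$, with multiplicities $m_1,m_2,m_1,m_2$, where $0<\alpha<\pi/4$. The shape operator of $M_+$ in any unit normal direction has eigenvalues $1,0,-1$, with multiplicities $m_2,m_1,m_2$.

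The argument for part (a) below is a shortened form of that of Chen \cite{Chen}, who also removes the condition on $m_2$.

\begin{proof}[Proof of Theorem \ref{MT:isoparametric}]
(a) Minimality means $m_1\cot2\alpha=m_2\tan2\alpha$, that is, $\sin^22\alpha=2m_1/n$. Hence $\alpha\leq\pi/8$, the shape operator $S$ has norm $k=\cot\alpha$, and
\[ 1+k^2=\frac1{\sin^2\alpha}<\frac4{\sin^22\alpha}=\frac{2n}{m_1}. \]
By \eqref{E:shape}, $\ACS\leq-2n+\frac{17}4(1+k^2)$, which is negative if $m_1\geq5$.

If $m_1=4$ and $m_2$ is large, then $\alpha$ is small, so the spectrum of $S$ lies in $[-k/2,k]$. On this interval $2t^2-kt\leq k^2$. With $a=\scal{SX,X}$ and $b=\scal{SN,N}$, we get $2|SN|^2\leq k(k+b)$. Also $E\leq b(a-b)\leq k(k-b)$ for either sign of $b$, because $|a|,|b|\leq k$. Thus $\ACS\leq-2n+4(1+k^2)<0$.

(b) The manifold $M_+$ is minimal, of dimension $m_1+2m_2$. Its unit shape operators have norm $1$, so $|\II(X,X)|^2\leq2$. By \eqref{E:shape},
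\[ \ACS\leq-2(m_1+2m_2)+4+4(m_1+1)+\tfrac12=2m_1-4m_2+\tfrac{17}2<0.\qedhere \]
\end{proof}

\section{Symmetric examples}
\label{S:symmetric}

We use the embeddings of \cite{GMR}, up to scaling and translation. Matrices carry the inner product $\Re\tr(YZ^*)$, whose norm is submultiplicative. The Killing form is $B(Z,Z)=-2k|Z|^2$ on $\mathfrak{su}(k)$ and $B(Z,Z)=-4(k+1)|Z|^2$ on $\mathfrak{sp}(k)$. A bi-invariant metric has $\Ric=-B/4$, and a symmetric space with Cartan complement $\m$ has $\Ric=-B/2$ on $\m$, see \cite[Chapter 7]{Besse}. By homogeneity it suffices to work at one point.

\begin{proof}[Proof of Theorem \ref{MT:symmetric}]
Realize the Grassmannian of $p$-planes in $\HH^k$, with $k=p+q$, as the $\Sp(k)$-conjugacy class of $J=\diag(I_p,-I_q)$. It has dimension $n=4pq$, and lies in a sphere with $r^2=4pq/k$ in the affine space of Hermitian matrices of trace $p-q$. The mean curvature vector at $J$ is traceless and fixed by $\Sp(p)\times\Sp(q)$, hence radial, so Lemma \ref{L:minimal} applies. The elements of $\m$ anticommute with $J$, so the unit speed geodesics through $J$ are $e^{tZ/2}Je^{-tZ/2}=e^{tZ}J$, with $Z\in\m$ and $|Z|=1$. Thus $|\II(X,X)|=|Z^2|\leq1$ and $\Ric(X,X)=(k+1)/2$, and $\ACS\leq2k-2(k+1)+\frac14<0$.

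For the groups, the geodesics through $I$ are $e^{tX}$, so $\II(X,X)=X^2$. The mean curvature vector at $I$ is Hermitian and commutes with the group, so it is a real multiple of $I$. Lemma \ref{L:minimal} applies with $r^2=k$. For $\Sp(k)$ it gives $\ACS\leq2(2k+1)-4(k+1)+\frac14<0$.

For $\SU(k)$ it gives $\ACS=-2/k+E$, where
\[ -E=\tr N^4+\tfrac12\tr(XN+NX)^2-\tr(X^2N^2)=\tr N^4+\tr(XNXN). \]
Conjugate so that $N=\sqrt{-1}\diag(z_1,\ldots,z_k)$ with $z_1^2\geq\cdots\geq z_k^2$. Then $z_az_b\geq-(z_1^2+z_2^2)/2$ for all $a,b$, so
\[ -E=\sum_az_a^4+\sum_{a,b}z_az_b|X_{ab}|^2\geq\big(z_1^2-\tfrac14\big)^2+\big(z_2^2-\tfrac14\big)^2+\sum_{a>2}(z_a^2)^2-\tfrac18. \]
The $k$ numbers being squared add up to $1/2$, so their squares add up to at least $1/(4k)$. Hence $\ACS\leq(k-18)/(8k)$, which is negative for $k\leq17$.
\end{proof}

\end{document}
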